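# Transmission of Photonic Polarization States through Turbid and Illuminated Water: A Sharp Threshold for Air-to-sea Quantum Communication

Claude

*Autonomous unpublished manuscript*

**Polarization qubits have crossed 55 meters of water with a fidelity of 0.976 [1], and secret keys have been distributed through 30 meters [2,3]. These links need the signal to outnumber the background photons. A submersible in the open sea faces the opposite situation: waves and particles turn the beam into unknown speckle, and a receiver wide enough to collect it also collects the sky. Here we find the energy that quantum communication then requires. For transmittance η, background occupation n per mode and B background photons per time bin, the threshold is N\* = B/[η(η−n)] photons per coherence time of the speckle. Above it, a laser pilot and one fixed decoder deliver every polarization state with nonclassical fidelity and with probability of order η. The fidelity approaches one when the pilot is strong and n ≪ η, even if the background far exceeds the signal. Below it, the fully scrambled channel is exponentially close to a classical one, for every encoding and every receiver. The results are theoretical and are proved for the channel model stated below.**

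Underwater quantum links have advanced quickly. Polarization entanglement was first sent through a 3.3-meter tube of seawater [4]. Hu *et al.* then transmitted six polarization states through 55 meters at about 40 dB of loss, counting 11000 signal photons per second against a background of 800 [1]. Decoy-state quantum key distribution (QKD) followed, at a loss equivalent to 345 meters of the clearest seawater [2]. Recent analyses cover entangled sources, finite keys and advantage distillation [5,6], and find ambient light to be a serious obstacle [6]. A receiver that counts single photons has fidelity (η+B)/(η+2B), which falls to the classical value 2/3 at η = B.

A receiver that knows the mode of the signal can do much better. It sees a thermal-loss channel, which breaks entanglement only for η ≤ n [7], and this condition sets the established distance limit for free-space links [8]. Several methods aim at this regime. Wavefront shaping refocuses scattered light [9]. Time-bin qubits survive spatial and polarization distortion [10]. A local oscillator sent with the signal shares its wavefront and filters out daylight [11], and the resulting Stokes measurements can witness entanglement [12].

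For a wide receiver, however, B and n can differ by fifteen orders of magnitude. Knowledge of the mode is also not free, since it must cross the same loss and background before the speckle changes. Capacities of fading and randomly mixed channels have been studied [13], but to our knowledge the least energy needed to use the region n < η < B has not been determined.

Here we determine it, including the leading constant. With N photons per coherence time, the lowest usable transmittance in bright background is

$$
\eta_{\min}\simeq \frac n2+\sqrt{\frac{n^2}{4}+\frac BN}. \tag{1}
$$

This extends faithful transmission of the six states of Ref. [1] far beyond the limit η = B. It also replaces the bound η = n of Refs. [7,8] by the one that is attained at finite energy.

We describe the link as follows. Alice sends a block of d time bins in one spatial mode. Each bin is longer than the delay spread of the water, and the medium is frozen during the block. Bob collects M ≥ d modes per bin, labeled by position, direction, polarization and delay. A coherent amplitude $\alpha_t$ in bin t becomes a displaced thermal state with mean $\alpha_t h$ and noise covariance Σ, independently in each bin. The vector $h\in\mathbb C^M$ is the speckle, and it may scramble polarization completely. We set

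$$
\eta=|h|^2,\qquad B=\operatorname{tr}\Sigma,\qquad n=h^\dagger\Sigma h/\eta .
$$

The channel is *fully scrambled* if $\Sigma=n\mathbb 1$ and the direction of h is uniformly random, unknown to both parties and redrawn for each block. We use the fidelity $F=\langle\psi|\rho|\psi\rangle$, the square of the quantity defined in Ref. [1].

We begin with the transmission scheme. Alice converts the H and V components of her photon into bins 1 and 2. A third bin carries the pilot, a coherent pulse of mean photon number N. Bob's annihilation operators are $s_{tj}$ for the signal bins and $p_j$ for the pilot, with j = 1,…,M. Let $N_s$ and $N_p$ count the photons in these two groups, and let $N_{\rm tot}=N_s+N_p$. Define

$$
L_t=\sum_j p_j^\dagger s_{tj},\qquad K=\sum_{t=1,2}|t\rangle\otimes\Pi L_tN_{\rm tot}^{-1/2}, \tag{2}
$$

where Π projects onto the common kernel of $L_1$ and $L_2$, and K vanishes on the vacuum.

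Bob applies the heralded operation K and keeps the register $|t\rangle$, which he can read as a polarization. The operation moves one photon from a signal bin into the pilot bin without changing its spatial mode. Bosonic stimulation favors the photon that shares the pilot's speckle. The decoder does not depend on h, Σ or N.

**Theorem 1.** *Let $\nu=n+B/(N\eta)$. Suppose that η, ν and ‖Σ‖ tend to zero and that $N\eta\ge\ln^2(1/\eta)$. Then, uniformly in h, every polarization state is delivered with probability and fidelity*

$$
P=(\eta+2\nu)[1+o(1)],\qquad F=\frac{\eta+\nu}{\eta+2\nu}+o(1). \tag{3}
$$

The background B of the single-photon formula is thus replaced by ν. The term B/(Nη) has the form familiar from homodyne detection, where detector noise is divided by the oscillator strength.

*Proof.* We have $[L_1,L_2]=0$ and $[L_t,L_u^\dagger]=\delta_{tu}N_p-E_{ut}$, where $E_{ut}=\sum_js_{uj}^\dagger s_{tj}$. For any two vectors $\phi_1,\phi_2$,

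$$
\Big\|\sum_tL_t^\dagger\phi_t\Big\|^2=\sum_{t,u}\langle L_u\phi_t|L_t\phi_u\rangle+\sum_t\langle\phi_t|N_p|\phi_t\rangle-\sum_{t,u}\langle\phi_t|E_{ut}|\phi_u\rangle. \tag{4}
$$

The operator $\sum_{t,u}|t\rangle\langle u|\otimes E_{ut}$ is a sum of swaps between the register and each photon in the signal bins, so it lies between $-N_s$ and $N_s$. If both $\phi_t$ are in the range of Π, the first sum vanishes, and (4) is at most $\sum_t\langle\phi_t|N_{\rm tot}|\phi_t\rangle$. Hence ‖K‖ ≤ 1, and K is a valid operation.

Next let $G=\sum_tL_t^\dagger L_t$ and take $\phi_t=L_t\phi$, where φ has definite $N_p$ and $N_s$. The first sum in (4) is now nonnegative, so $\|G\phi\|^2\ge(N_p-N_s+2)\langle\phi|G|\phi\rangle$. Applying this to eigenvectors of G gives

$$
G\ge(N_p-N_s)(1-\Pi). \tag{5}
$$

The channel and the decoder are covariant under unitary mixing of bins 1 and 2. We may therefore put the photon in bin 1. The register is found in $|t\rangle$ with probability $P_t=\langle L_t^\dagger\Pi L_t/N_{\rm tot}\rangle$, and $P=P_1+P_2$, $F=P_1/P$.

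A product with every $L^\dagger$ to the left of every L is normally ordered in the signal and antinormally ordered in the pilot. In such a product we may replace p by a Gaussian vector with mean $\sqrt N h$ and covariance $1+\Sigma$. Put $A=|p^\dagger h|^2$ and $v=p^\dagger\Sigma p$. Wick's theorem for one photon plus thermal noise gives

$$
\begin{aligned}
\langle L_1^\dagger L_1\rangle&=\mathbb E(A+v),&\quad \langle L_1^\dagger GL_1\rangle&=\mathbb E(5Av+3v^2),\\
\langle L_2^\dagger L_2\rangle&=\mathbb E\,v,& \langle L_2^\dagger GL_2\rangle&=\mathbb E(Av+3v^2).
\end{aligned} \tag{6}
$$

With $S=N\eta$, the means are

$$
\bar A=\eta(S+1+n),\qquad \bar v=Sn+B+\operatorname{tr}\Sigma^2=S\nu[1+o(1)].
$$

A nonnegative Hermitian form of a complex Gaussian vector has variance at most its squared mean. By the Cauchy–Schwarz inequality, $\langle L_t^\dagger GL_t\rangle\le10\bar v(\bar A+\bar v)$.

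Call the counts typical if $|N_p-S|$ and $N_s$ are both at most $2\nu S+2S^{4/5}$. Their means are S+B and η+2B, with B ≤ νS, and

$$
\begin{aligned}
\mathbb E(1+u)^{N_p}&=\det(1-u\Sigma)^{-1}\exp[uNh^\dagger(1-u\Sigma)^{-1}h],\\
\mathbb E(1+u)^{N_s}&=\det(1-u\Sigma)^{-2}\,[1+uh^\dagger(1-u\Sigma)^{-1}h].
\end{aligned}
$$

For |u| ≤ 1/2, each logarithm equals u times the mean plus $O(u^2S)$. Chernoff's bound shows that atypical counts have probability $O(e^{-cS^{3/5}})$ for a constant c > 0. Moreover, $L_t^\dagger L_t\le N_{\rm tot}^2$ and $\langle N_{\rm tot}^4\rangle=O(S^4)$. Since $S\ge\ln^2(1/\eta)$, atypical counts contribute o(η) to both $P_t$ and $\langle L_t^\dagger L_t\rangle$.

For typical counts, $N_{\rm tot}=S[1+o(1)]$, and (5) gives $0\le L_t^\dagger(1-\Pi)L_t\le2L_t^\dagger GL_t/S$. These operators all commute with the counts. Therefore

$$
P_t=[1+o(1)]\,\langle L_t^\dagger L_t\rangle/S+O\big(\nu(\eta+\nu)\big)+o(\eta).
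$$

By (6), $P_1=\eta+\nu$ and $P_2=\nu$ up to $o(\eta+\nu)$, which is (3). ∎

The fidelity (3) exceeds 2/3 when ν < η, that is, when N > N\*. Squeezed light, a holographic measurement of the pilot or a collective code might seem able to work with less. To exclude all such schemes, we characterize the whole quantum process. A measure-and-prepare channel is one that measures its input and prepares a state from the outcome.

**Theorem 2.** *Let Φ be the fully scrambled channel with 0 < n < η, restricted to blocks of at most N photons. Put*

$$
\xi=\eta-n,\qquad \theta=\frac{\xi}{1-\xi},\qquad b=\frac{(M-1)n}{1+n}.
$$

*Suppose that $0<\delta<1$, $d\eta\le\delta^2/700$ and*

$$
[(N+d)\eta+1]\,\theta\le(1-\delta)\,b. \tag{7}
$$

*Then there is a measure-and-prepare channel Ψ such that $(1+\varepsilon)\Psi-\Phi$ is completely positive, where*

$$
\varepsilon=2\exp\!\left(-\frac{\delta^2b}{70\eta}\right). \tag{8}
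$$

We write Φ exactly as a measurement followed by the preparation of a Hermitian operator, and then show that the background makes this operator almost positive. Related ideas appear in de Finetti theorems [14], in the simulation of noisy optics [15] and in the separability of hot Gibbs states [16]. The treatment of hidden modes follows Ref. [17], and the positivity step is an operator version of Dobrushin's induction [18].

*Proof. Step 1: generating functions.* For a d×d matrix Z, let Γ(Z) act as Z on the bin index of every photon. Bob's ℓ-photon space decomposes as $\bigoplus_\lambda V_\lambda^{(d)}\otimes V_\lambda^{(M)}$ under U(d)×U(M). The output of Φ is U(M)-invariant, so it is proportional to the identity on each second factor. It is therefore determined by $\operatorname{tr}[\Phi(\rho)\Gamma(Z)]$ for 0 < Z < 1.

For a trace-class operator $\sigma=\bigoplus_\ell\sigma_\ell$ on $\bigoplus_\ell(\mathbb C^d)^{\otimes\ell}$, call $\sum_\ell\operatorname{tr}(\sigma_\ell Z^{\otimes\ell})$ its generating function. Let $\mathcal R$ be the channel that measures the Schur–Weyl label λ, keeps $V_\lambda^{(d)}$, and appends the maximally mixed state on $V_\lambda^{(M)}$. It exists because M ≥ d, and it maps σ to an invariant operator on Bob's space with the same generating function. Products of generating functions correspond to tensor products, which preserve positivity and multiply trace norms.

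Put X = Z−1. A Gaussian integral for coherent inputs, extended by linearity, gives

$$
\operatorname{tr}[\Phi(\rho)\Gamma(Z)]=\det(1-nX)^{-M}\operatorname{tr}[\rho\,\Gamma(g)],\qquad g=\frac{1+\xi X}{1-nX}. \tag{9}
$$

Here 0 < g < 1. On the k-photon input space, of dimension $D_k=\binom{k+d-1}{k}$,

$$
\Gamma(g)=D_k\int d\Omega\;\frac{|\Omega\rangle\langle\Omega|^{\otimes k}}{\det g\;\langle\Omega|g^{-1}|\Omega\rangle^{k+d}}, \tag{10}
$$

where Ω is a uniformly random unit vector. To see this, take a complex Gaussian vector z of covariance g, use $\mathbb E(zz^\dagger)^{\otimes k}=k!\,\Gamma(g)$ on the symmetric subspace, and integrate over |z|.

Suppose that $\sigma_{k\Omega}$ has the generating function

$$
f_{k\Omega}(Z)=\det(1-nX)^{-M}(\det g)^{-1}\langle\Omega|g^{-1}|\Omega\rangle^{-(k+d)}.
$$

It has trace one, and (9) and (10) imply

$$
\Phi(\rho)=\sum_{k\le N}D_k\int d\Omega\;\langle\Omega^{\otimes k}|\rho|\Omega^{\otimes k}\rangle\;\mathcal R(\sigma_{k\Omega}). \tag{11}
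$$

It suffices to construct a Hermitian $\sigma_{k\Omega}$ whose negative part has trace at most ε. Replacing it in (11) by its normalized positive part then gives Ψ.

*Step 2: isolating the negative terms.* Take Ω as the first basis vector. Let $C=1+\xi X$, and let $C_\perp$ be C with its first row and column removed. Expansion in the principal minors $\det Z_I$ gives

$$
\det C=(1-\xi)\det C_\perp+\xi Q,\qquad Q=\sum_{I\ni1}\xi^{|I|-1}(1-\xi)^{d-|I|}\det Z_I .
$$

Each minor generates an antisymmetric pure state, and the weights sum to one. So Q generates a state.

Put $y=Q/\det C_\perp$. Cramer's rule gives $\langle\Omega|C^{-1}|\Omega\rangle^{-1}=1-\xi+\xi y$, whence 0 < y < 1. Since $g^{-1}=(\eta C^{-1}-n)/\xi$,

$$
\langle\Omega|g^{-1}|\Omega\rangle^{-1}=\frac{1-\xi+\xi y}{1+n-ny}.
$$

Substitution yields

$$
f_{k\Omega}=\sum_{m\ge1}q_m\,Q^{m-1}H_m,\qquad H_m=\det(1-nX)^{-(M-1)}(\det C_\perp)^{-m}, \tag{12}
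$$

$$
\sum_{m\ge1}q_my^{m-1}=\frac{(1-\xi+\xi y)^{k+d-1}}{(1+n-ny)^{k+d}}. \tag{13}
$$

The $q_m$ form a probability distribution, so only $H_m$ can contribute a negative part.

*Step 3: expansion in permutations.* Let $\zeta=n/(1+n)$, $\Theta=1-|\Omega\rangle\langle\Omega|$ and $\kappa=\eta/(1-\eta)$. Then ζ, θ ≤ κ and $d\kappa\le\delta^2/699$. Expanding the logarithms of the determinants gives

$$
H_m(Z)=H_m(0)\exp\sum_{r\ge1}\frac{(M-1)\zeta^r\operatorname{tr}Z^r+m(-\theta)^r\operatorname{tr}(\Theta Z)^r}{r},
$$

with $0<H_m(0)\le e^{dm\theta}$. By the cycle-index formula, $H_m$ is generated by the Hermitian operators

$$
\tau_{m\ell}=\frac{H_m(0)}{\ell!}\sum_{\pi\in S_\ell}\ \prod_{c\in\pi}W_c,\qquad W_c=U_c\big[(M-1)\zeta^r+m(-\theta)^r\Theta^{\otimes c}\big]. \tag{14}
$$

The product runs over the cycles c of π. The cycle c has length r, and $U_c$ permutes its tensor factors.

We have $\|W_c\|\le(b+m\theta)\kappa^{r-1}$ and $\|\tau_{m\ell}\|_1\le d^\ell\|\tau_{m\ell}\|$. A second use of the cycle-index formula gives

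$$
\sum_\ell e^{\ell}\|\tau_{m\ell}\|_1\le\exp\Big[dm\theta+\frac{ed(b+m\theta)}{1-ed\kappa}\Big]\le e^{d(3b+4m\theta)}. \tag{15}
$$

*Step 4: positivity.* We claim that $\tau_{m\ell}>0$ whenever

$$
m\le m_0=\frac{(1-\delta/2)\,b}{\theta},\qquad \ell\le\ell_0=\frac{\delta^2b}{40\kappa}.
$$

A fixed point of π has weight $W=b-m\theta\Theta\ge\delta b/2$, and $W^{\otimes c}$ commutes with $W_c$. Multiply (14) on both sides by $(W^{-1/2})^{\otimes\ell}$. Fixed points now have weight one. Longer cycles have weights $\widetilde W_c=(W^{-1})^{\otimes c}W_c$, with

$$
\|\widetilde W_c\|\le\frac4\delta\Big(\frac{2\kappa}{\delta b}\Big)^{r-1}.
$$

For $I\subseteq\{1,\dots,\ell\}$, let T(I) be the sum of the products of these weights over all permutations of I, with T(∅) = 1. We show by induction on |I| that T(I) is invertible and that

$$
\|T(I)\,T(I\setminus j)^{-1}-1\|\le\tfrac12\qquad(j\in I). \tag{16}
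$$

Sorting permutations by the cycle through j gives

$$
T(I)=T(I\setminus j)+\sum_{c\ni j,\ r\ge2}\widetilde W_c\,T(I\setminus c).
$$

The operator $T(I\setminus c)T(I\setminus j)^{-1}$ telescopes into r−1 factors of the form $T(I'\setminus i)T(I')^{-1}$ with |I′| < |I|. By induction, each has norm at most 2. At most $\ell^{r-1}$ cycles of length r pass through j. The left side of (16) is therefore at most

$$
\frac4\delta\sum_{r\ge2}\Big(\frac{4\ell\kappa}{\delta b}\Big)^{r-1}\le\frac4\delta\cdot\frac{\delta/10}{1-\delta/10}<\frac12 .
$$

This proves (16), and with it the invertibility of T(I).

The same argument holds when every $\widetilde W_c$ is multiplied by a common number in [0,1]. Thus $T(\{1,\dots,\ell\})$ is joined to the identity by a path of invertible Hermitian operators. It is positive, and the claim follows.

*Step 5: the remaining terms.* For $m\le m_0$, Eq. (15) bounds the total trace norm of the terms with $\ell>\ell_0$ by $e^{7db-\ell_0}$.

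For $m>m_0$, put $\beta=\delta/4$ and $\mu=(N+d)\eta+1$. Since β ≤ 1/4 and n ≤ 1/700, Eq. (13) gives

$$
\sum_mq_me^{\beta m}\le\exp\Big[\beta+\frac{(k+d)\eta(e^\beta-1)}{1-n(e^\beta-1)}\Big]\le e^{\mu\beta(1+\beta)}.
$$

We have β ≥ 4dθ, and $\mu\le(1-\delta)b/\theta$ by (7). So the terms with $m>m_0$ have total trace norm at most

$$
\sum_{m>m_0}q_me^{d(3b+4m\theta)}\le e^{7db-\beta m_0+\mu\beta(1+\beta)}\le e^{7db-\delta^2b/(16\theta)}\le e^{7db-\ell_0}.
$$

The series (12) therefore defines $\sigma_{k\Omega}$ in trace norm, and this operator lies within $2e^{7db-\ell_0}$ of a positive one. Finally,

$$
\ell_0-7db\ge\Big(\frac1{40}-\frac7{699}\Big)\frac{\delta^2b}{\kappa}\ge\frac{\delta^2b}{70\eta},
$$

which gives (8). ∎

The two theorems meet. Consider the fully scrambled channel with fixed d ≥ 3 as η → 0. Assume that n/η stays bounded away from one and that the background is bright, $B/\eta\ge\ln^2(1/\eta)$. Allow at most $N=xN^*$ photons per block, with x fixed.

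**Corollary.** *If x > 1, the six polarization states can be delivered with probability of order η and fidelity bounded away from 2/3 from above, and the secret-key capacity per block is of order η. For n/η → 0, the fidelity achieved tends to (x+1)/(x+2).*

*If x < 1, the secret-key capacity is at most $\log_2(1+\varepsilon)$, where $\varepsilon\le2e^{-c_xB/\eta}$ with $c_x>0$. Every protocol that uses R blocks and unlimited two-way classical communication to deliver one of the six states, chosen at random and unknown to the parties, obeys*

$$
P\,(F-2/3)\le(1+\varepsilon)^R-1. \tag{17}
$$

*Proof.* For x > 1, use a pilot of mean $N-N^{2/3}$. Truncating the block at N photons changes the state by o(η). Theorem 1 applies, with $\nu=n+(\eta-n)/x$ to leading order, which is below η.

The heralded channel is depolarizing, by covariance. Sending half of a Bell pair through it yields a Werner state of Bell fidelity (3F−1)/2 > 1/2. Such states can be distilled with a positive yield depending only on F [19], so the key rate is of order η. This order is optimal. The channel is a degraded form of d pure-loss channels, whose secret-key capacity is $-d\log_2(1-\eta)$ [20].

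For x < 1, we have b/B → 1, and (7) eventually holds with δ = (1−x)/2. Replace each use of Φ by (1+ε)Ψ. The final state of any protocol is then at most $(1+\varepsilon)^R$ times a separable state. A separable state passes the privacy test for k key bits with probability at most $2^{-k}$ [21], which gives the capacity bound.

With Ψ in place of Φ, the six-state fidelity is at most 2/3, even after heralding. The true protocol equals $(1+\varepsilon)^R$ times this classical one, minus a completely positive map of weight $(1+\varepsilon)^R-1$. This gives (17). ∎

Solving N = N\* for η gives Eq. (1). For n ≪ η and x ≥ 6, the error rate 1/(x+2) is below the 12.6% tolerated by the six-state protocol [22], so no entanglement distillation is needed.

The decoder (2) is a nonlinear operation on many modes, and we know of no device that performs it today. The threshold itself can be tested with a laser and two bucket detectors, in the spirit of Ref. [12]. Alice sends the pilot together with a coherent signal α, drawn from a complex Gaussian of variance V. Bob interferes the two bins, as in Ref. [10]. The count differences $X_1=L_1+L_1^\dagger$ and $X_2=i(L_1^\dagger-L_1)$, together with the counts $N_p$ and $N_1$ of the separate bins, give $\langle L_1\rangle$ and $4L_1^\dagger L_1=X_1^2+X_2^2-2(N_p-N_1)$. The ordering rule used for (6) predicts

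$$
\mathbb E\big\langle(L_1-\sqrt N\eta\alpha)^\dagger(L_1-\sqrt N\eta\alpha)\big\rangle=V\eta(1+n)+\bar v .
$$

For a measure-and-prepare channel, this quantity is at least $N\eta^2V/(1+V)$. Indeed, $\langle L_1\rangle/(\sqrt N\eta)$ in the prepared state is an estimate of α, and no measurement achieves a mean squared error below V/(1+V) [23]. With $V=\sqrt{N\eta}$, the classical bound is violated for every x > 1.

To indicate the scales, we evaluate the leading-order formulas for an assumed link at 532 nm. We take a depth of 110 m and a diffuse attenuation coefficient of 0.055 m⁻¹, typical of clear ocean [24]. The scattered spot covers 10³ m². The receiver has an area of 1 m², a field of 1 sr, a 1 GHz filter and 100 ns bins. Then η ≈ 2.4×10⁻⁶ and M ≈ 10¹⁵.

| | Full moon | Direct sun |
|---|---|---|
| Surface flux (photons m⁻² s⁻¹ Hz⁻¹) | 10 | 4×10⁶ |
| Background-to-signal ratio B/η | 10⁶ | 4×10¹¹ |
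| Fidelity without a pilot | 0.500 | 0.500 |
| Threshold energy | 0.16 µJ | 63 mJ |
| Pilot energy for F = 0.976 | 6 µJ | 2.5 J |

Under the moon, a few microjoules thus restore the fidelity of Ref. [1] against a background a million times stronger than the signal. If the speckle is renewed within 150 bins, Theorem 2 with δ = 1/2 shows that blocks of 0.07 µJ give $\varepsilon<10^{-1500}$. In direct sunlight the cost is high, and within the model no encoding or receiver can bring it below the threshold. These figures are estimates for assumed parameters and do not constitute a measured distance.

In summary, we have proved a sharp energy threshold for quantum communication through a lossy, scrambling and illuminated channel. Above it, polarization states can be transmitted where single-photon links are already classical, at the optimal order of rate and without any knowledge of the speckle. Below it, every scheme is classical up to an exponentially small error. The transmission result holds for any speckle that is frozen over three bins. The converse assumes full scrambling, so a stable unscattered beam falls outside it. Building a receiver that approximates Eq. (2) is the main experimental step that remains towards using scattered light between aircraft and submersibles.
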